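\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\title{A short construction of Lipschitz sub-actions\\
for locally maximal hyperbolic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near a locally maximal hyperbolic set of a $C^1$ map, a Lipschitz observable
minus its ergodic minimizing value dominates a Lipschitz coboundary. This
theorem of Su, Thieullen and Yu requires neither invertibility nor
transitivity. We give a short self-contained proof, with a semi-explicit bound
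on the Lipschitz constant. Hyperbolicity enters through one first order
computation, which allows us to halve the jumps of a periodic pseudo orbit. It
follows that a periodic pseudo orbit minimizing a penalized Birkhoff sum is a
true orbit. The subaction is then given by a formula. We use no adapted norm,
invariant manifold, shadowing lemma or fixed point theorem.
\end{abstract}

\section{Introduction and main results}

Throughout, $M$ is a $C^1$ manifold without boundary, possibly non compact, and
$f:M\to M$ is a $C^1$ map, possibly non injective. We call $(M,f)$ a $C^1$
dynamical system. The bundle $TM$ carries a continuous Finsler norm
$\|\cdot\|$, and $d$ is the associated distance. (If $M$ is not connected, $d$
may be any distance that agrees locally with the Finsler one.) We write
$S_n\phi:=\sum_{k=0}^{n-1}\phi\circ f^k$, with $S_0\phi=0$.

\begin{definition}
Let $\Lambda\subseteq M$ be a nonempty compact set with $f(\Lambda)=\Lambda$.
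\begin{enumerate}
\item $\Lambda$ is \emph{hyperbolic} if there are a continuous splitting
$T_pM=E^u(p)\oplus E^s(p)$ over $\Lambda$ and constants
$\lambda^s<0<\lambda^u$, $C_\Lambda\geq1$, such that for all $p\in\Lambda$ and
$n\geq0$,
\begin{gather*}
T_pf(E^u(p))=E^u(f(p)),\qquad T_pf(E^s(p))\subseteq E^s(f(p)),\\
\forall\,v\in E^s(p),\quad \|T_pf^n(v)\|\leq C_\Lambda e^{n\lambda^s}\|v\|,\\
\forall\,v\in E^u(p),\quad \|T_pf^n(v)\|\geq C_\Lambda^{-1}e^{n\lambda^u}\|v\|.
\end{gather*}
\item $\Lambda$ is \emph{locally maximal} if
$\Lambda=\bigcap_{n\in\mathbb Z}f^n(\bar U)$ for some open set
$U\supseteq\Lambda$ with compact closure. We fix such a $U$ once and for all.
\end{enumerate}
\end{definition}

\begin{definition}
Let $\phi:U\to\mathbb R$ be Lipschitz, with Lipschitz constant $\Lip(\phi)$.
\begin{enumerate}
\item Its \emph{ergodic minimizing value} on $\Lambda$ is
$\displaystyle\bar\phi_\Lambda:=\lim_{n\to+\infty}\frac1n\inf_{x\in\Lambda}S_n\phi(x)$.
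\item A \emph{subaction} on $\Omega\subseteq U$ is a continuous function $u$,
defined at least on $\Omega\cup f(\Omega)$, such that
$\phi-\bar\phi_\Lambda\geq u\circ f-u$ on $\Omega$.
\end{enumerate}
\end{definition}

We prove the following two statements, which are Theorem 1.3 and Corollary 1.4
of Su, Thieullen and Yu \cite{STY}.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a locally maximal hyperbolic set of a $C^1$ dynamical system
$(M,f)$. There are an open set $\Omega\supseteq\Lambda$ and a constant
$K_\Lambda$ such that every Lipschitz $\phi:U\to\mathbb R$ admits a Lipschitz
function $u$ with
\[
\forall\,x\in\Omega,\quad \phi(x)-\bar\phi_\Lambda\geq u\circ f(x)-u(x),
\qquad\text{and}\qquad \Lip(u)\leq K_\Lambda\Lip(\phi).
\]
One may take $\Omega=\{x:d(x,\Lambda)<\epsilon\}$ and
\[
K_\Lambda=2NL\Big[1+(Q+1)\Big(3L^2+\frac{\diam(U)}{\epsilon}\Big)\Big],
\]
where $N$, $L$, $\epsilon$, $Q$ are the constants of Definition
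\ref{def:constants}.
\end{theorem}

As in \cite{STY}, the constant $K_\Lambda$ is built from hyperbolicity
constants, a scale of linearization, a diameter and a covering number. The
expression is different, because the one in \cite{STY} refers to the constants
of a shadowing lemma that we do not need.

\begin{corollary}\label{cor:livsic}
Let $(M,f,\Lambda,\Omega)$ be as above, and let $\phi:U\to\mathbb R$ be a
Lipschitz function whose sum along each periodic orbit in $\Lambda$ is
nonnegative. Then $\phi\geq u\circ f-u$ on $\Omega$ for some Lipschitz function
$u$.
\end{corollary}

H\"older subactions for Anosov systems go back to Lopes and Thieullen
\cite{LT} and to Pollicott and Sharp \cite{PS}. Bousch \cite{Bousch} obtained
Lipschitz subactions for a class of abstract systems that he calls rectifiable.
Huang, Lian, Ma, Xu and Zhang \cite[Appendix A]{HLMXZ} applied his work to an
iterate of an Anosov diffeomorphism. The closest work is \cite{STY}. There the
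theorem is derived from a shadowing lemma with summable errors, proved by graph
transforms in adapted charts, and from a fixed point of a Lax-Oleinik operator.
Both of these results have their own interest, and we do not recover them.

We borrow from \cite{STY} the penalized action, which they introduce following
Bousch, and the reduction to periodic pseudo orbits by last returns
\cite[Lemmas 4.3 and 4.4]{STY}. Lemma \ref{lem:gluing} below is a finite time
substitute for the classical local product structure. Removing many jumps in
parallel appears in Blank \cite{Blank}, who assumes that half-infinite orbits
can be glued. Repeatedly shortening the jumps of a pseudo orbit appears in Ishii
and Smillie \cite{IS}. Lemma \ref{lem:periodic} is an exact penalty argument, of
a kind familiar in optimization. We know \cite{Bousch} mainly through the
accounts in \cite{HLMXZ,STY}, and we claim no priority for Lemma
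\ref{lem:gluing} as a hyperbolicity condition. Our contribution is the short
route from the definition of hyperbolicity to the theorem. None of the results
just cited is used in the proof.

Section \ref{sec:gluing} contains the only use of hyperbolicity: one jump can be
removed at a small cost, and therefore all the jumps of a periodic pseudo orbit
can be halved. In Section \ref{sec:formula} we write down the subaction,
assuming that the action of pseudo orbits is bounded from below. In Section
\ref{sec:bound} we prove this bound and conclude.

\section{A gluing lemma for maps}\label{sec:gluing}

Two orbit segments of length $N$ separated by a small jump can be replaced by a
single segment of length $2N$. The point is that each of the two outer ends
moves by only a fraction of the jump.

\begin{lemma}[Gluing lemma]\label{lem:gluing}
There exist $N\geq1$ and $\rho>0$ such that $g:=f^N$ has the following property.
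If $a,b\in M$ satisfy $d(a,\Lambda)\leq\rho$ and $\delta:=d(g(a),b)\leq\rho$,
then there is $z\in M$ with
\[
d(z,a)\leq\frac\delta4\qquad\text{and}\qquad d(g^2(z),g(b))\leq\frac\delta4.
\]
\end{lemma}

\begin{proof}
Let $P$ bound the norms of the two projections of the splitting over $\Lambda$.
Choose $N$ so that
\[
P\,C_\Lambda\max\big(e^{N\lambda^s},e^{-N\lambda^u}\big)\leq\tfrac15.
\]
Since $\{(p,g(p)):p\in\Lambda\}$ is compact, it suffices to fix $p\in\Lambda$
and to find $z$ for all $(a,b)$ close enough to $(p,g(p))$. Below, $o(\cdot)$
refers to the limit $(a,b)\to(p,g(p))$.

For each of the three points $q=p,g(p),g^2(p)$, identify a neighborhood of $q$
with a neighborhood of $0$ in $T_qM$ by a chart tangent to the identity. The
Finsler norm is continuous and $g$ is $C^1$. Hence, as $v,v'\to0$ in $T_qM$,
the ratio $d(v,v')/\|v'-v\|$ tends to $1$, and for $q=p,g(p)$ the norm of
$g(v')-g(v)-T_qg(v'-v)$ is negligible with respect to $\|v'-v\|$.

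Split $h:=b-g(a)$ as $h^u+h^s$ with $h^u\in E^u(g(p))$ and $h^s\in E^s(g(p))$.
Let $\xi\in E^u(p)$ satisfy $T_pg(\xi)=h^u$. By the choice of $N$,
\[
\|\xi\|\leq\tfrac15\|h\|,\qquad \|T_{g(p)}g(h^s)\|\leq\tfrac15\|h\|.
\]
Put $z:=a+\xi$. Then
\begin{align*}
g(z)-b&=T_pg(\xi)-h+o(\|h\|)=-h^s+o(\|h\|),\\
g^2(z)-g(b)&=-T_{g(p)}g(h^s)+o(\|h\|).
\end{align*}
So $d(z,a)$ and $d(g^2(z),g(b))$ are both at most $(\frac15+o(1))\delta$.
\end{proof}

\begin{definition}[Constants]\label{def:constants}
Let $N,\rho,g$ be given by Lemma \ref{lem:gluing}, and put $F:=g^2=f^{2N}$.
\begin{enumerate}
\item Decrease $\rho$ so that $V:=\{x:d(x,\Lambda)\leq\rho\}$ satisfies
$f^j(V)\subseteq U$ for $0\leq j\leq2N$. In particular $V$ is compact.
\item Let $L\geq1$ be a common Lipschitz constant on $V$ of the maps $f^j$,
$0\leq j\leq2N$. Notice that $d(f^j(x),\Lambda)\leq L\,d(x,\Lambda)$ for these
$j$ and for $x\in V$.
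\item Let $\epsilon:=\rho/(9L)$ and $X:=\{x:d(x,\Lambda)\leq\epsilon\}$.
\item Fix a partition of $X$ into finitely many sets of diameter at most
$\epsilon$, called \emph{cells}. Let $Q$ be their number.
\end{enumerate}
\end{definition}

\begin{definition}
The \emph{jumps} of a sequence $(x_0,\dots,x_n)$, $n\geq0$, are the numbers
$d(F(x_i),x_{i+1})$, $0\leq i<n$. The sequence is an \emph{$\eta$-pseudo orbit}
if no jump exceeds $\eta$. It is \emph{$n$-periodic} if $n\geq1$ and $x_n=x_0$;
its indices are then read modulo $n$. For an $n$-periodic sequence
$\underline x$, put
\[
r(\underline x):=\max_i\,\max\big\{d(x_i,\Lambda),\,d(g(x_i),\Lambda)\big\},
\qquad
\Delta(\underline x):=\max_i\,d(F(x_i),x_{i+1}).
\]
We denote by $\mathcal K_n$ the set of $n$-periodic sequences with
$r(\underline x)+4L\Delta(\underline x)\leq\rho$.
\end{definition}

The set $\mathcal K_n$ is closed in $V^n$, hence compact. It contains every
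$n$-periodic $2\epsilon$-pseudo orbit in $X$, because
$L\epsilon+8L\epsilon=\rho$.

We now glue across all the jumps at once. The new segments are shifted by half
their length, as in the following diagram, whose arrows stand for $g$:
\[
\begin{array}{ccccccc}
x_i&\mapsto&g(x_i)&\mapsto&F(x_i)\approx x_{i+1}&\mapsto&g(x_{i+1})\\[2pt]
&&y_i&\mapsto&g(y_i)&\mapsto&F(y_i)\approx y_{i+1}
\end{array}
\]

\begin{lemma}[Halving lemma]\label{lem:halving}
Let $\underline x\in\mathcal K_n$ have jumps $\delta_i=d(F(x_i),x_{i+1})$. There
exists $\underline y\in\mathcal K_n$ such that, for every $i$,
\begin{gather}
d(F(y_i),y_{i+1})\leq\tfrac14(\delta_i+\delta_{i+1}),\label{eq:jumps}\\
d(y_i,g(x_i))+d(g(y_i),x_{i+1})\leq2L\delta_i.\label{eq:moves}
\end{gather}
\end{lemma}

\begin{proof}
For each $i$ modulo $n$, Lemma \ref{lem:gluing} with $a=g(x_i)$ and $b=x_{i+1}$
gives a point $y_i$ such that
\[
d(y_i,g(x_i))\leq\delta_i/4,\qquad d(F(y_i),g(x_{i+1}))\leq\delta_i/4.
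\]
The triangle inequality through $g(x_{i+1})$ gives \eqref{eq:jumps}. Both
$g(x_i)$ and $y_i$ lie in $V$, since $r(\underline x)+\delta_i/4\leq\rho$. Hence
$d(g(y_i),x_{i+1})\leq L\delta_i/4+\delta_i$, and \eqref{eq:moves} follows.
Finally \eqref{eq:jumps} and \eqref{eq:moves} give
\[
\Delta(\underline y)\leq\tfrac12\Delta(\underline x),\qquad
r(\underline y)\leq r(\underline x)+2L\Delta(\underline x),
\]
so that $\underline y\in\mathcal K_n$.
\end{proof}

\section{A formula for the subaction}\label{sec:formula}

In this section and the next, $\psi:U\to\mathbb R$ is a $1$-Lipschitz function
and $D\geq0$ is a constant with $\psi\geq-D$. For $0\leq j\leq2N$, the sum
$S_j\psi$ is well defined and $jL$-Lipschitz on $V$. We put
\[
\Psi:=S_{2N}\psi,\qquad H:=2ND,\qquad C:=6NL^2,
\]
so that $\Psi\geq-H$ on $V$.

\begin{definition}
The \emph{action} of a sequence $(x_0,\dots,x_n)$ in $V$ is
\[
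\mathcal A(x_0,\dots,x_n):=\sum_{i=0}^{n-1}
\big(\Psi(x_i)+C\,d(F(x_i),x_{i+1})\big).
\]
It is zero when $n=0$.
\end{definition}

\begin{proposition}\label{prop:formula}
Assume that every $\epsilon$-pseudo orbit in $X$ has action at least $-B$. Let
$C':=C+(B+H)/\epsilon$. Then there exists $u:V\to\mathbb R$ such that
\[
\forall\,x\in X,\quad u\circ f(x)-u(x)\leq\psi(x),
\qquad\text{and}\qquad\Lip(u)\leq L(C'+2N).
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} We first treat the map $F$. For $x\in X$, let $w(x)$ be the
infimum of the actions of all $\epsilon$-pseudo orbits in $X$ ending at $x$.
Then $-B\leq w\leq0$. For $y\in M$, define
\[
v(y):=\inf_{x\in X}\big\{w(x)+\Psi(x)+C'd(F(x),y)\big\}.
\]
This is an infimum of $C'$-Lipschitz functions bounded below by $-B-H$, so $v$
is finite and $C'$-Lipschitz.

We claim that $v\geq w$ on $X$. Let $x,y\in X$. If $d(F(x),y)\leq\epsilon$, we
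may append $y$ to any $\epsilon$-pseudo orbit ending at $x$, so the expression
in braces is at least $w(y)$. If $d(F(x),y)>\epsilon$, that expression is at
least $-B-H+C'\epsilon\geq0\geq w(y)$. This proves the claim, and therefore
\begin{equation}\label{eq:F}
\forall\,x\in X,\quad v(F(x))\leq w(x)+\Psi(x)\leq v(x)+\Psi(x).
\end{equation}

\emph{Step 2.} We return to $f$ by averaging. On $V$, put
\[
v_j:=v\circ f^j-S_j\psi\quad(0\leq j\leq2N),\qquad
u:=\frac1{2N}\sum_{j=0}^{2N-1}v_j.
\]
Each $v_j$ is $L(C'+2N)$-Lipschitz, and so is $u$. Let $x\in X$. Then
$f(x)\in V$ and $v_j(f(x))=v_{j+1}(x)+\psi(x)$ for $j<2N$. Hence, by
\eqref{eq:F},
\[
u(f(x))-u(x)=\psi(x)+\frac{v(F(x))-\Psi(x)-v(x)}{2N}\leq\psi(x).\qedhere
\]
\end{proof}

\section{A lower bound for the action}\label{sec:bound}

It remains to check the assumption of Proposition \ref{prop:formula}. We now
suppose in addition that
\begin{equation}\label{eq:periodic}
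S_k\psi(p)\geq0\quad\text{whenever $p\in\Lambda$, $k\geq1$ and $f^k(p)=p$.}
\end{equation}

\begin{proposition}\label{prop:bound}
Every $\epsilon$-pseudo orbit in $X$ has action at least $-Q(H+C\epsilon)$.
\end{proposition}

We begin with the periodic case, where a minimizer of the action turns out to
have no jump.

\begin{lemma}\label{lem:periodic}
Every periodic $2\epsilon$-pseudo orbit in $X$ has nonnegative action.
\end{lemma}

\begin{proof}
Let $n$ be the period. The pseudo orbit belongs to the compact set
$\mathcal K_n$, on which $\mathcal A$ is continuous. So it suffices to show that
$\mathcal A(\underline x)\geq0$ for a minimizer $\underline x$ of $\mathcal A$
on $\mathcal K_n$.

Let $\delta_i$ be the jumps of $\underline x$, and let
$\underline y\in\mathcal K_n$ be given by Lemma \ref{lem:halving}. Write
$\Psi=S+S\circ g$ with $S:=S_N\psi$. The points $x_i,g(x_i),y_i,g(y_i)$ lie in
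$V$, where $S$ is $NL$-Lipschitz. Summing over a period and using
\eqref{eq:moves},
\begin{align*}
\sum_i\Psi(y_i)-\sum_i\Psi(x_i)
&=\sum_i\big[S(y_i)-S(g(x_i))\big]+\sum_i\big[S(g(y_i))-S(x_{i+1})\big]\\
&\leq2NL^2\sum_i\delta_i.
\end{align*}
By \eqref{eq:jumps}, the jumps of $\underline y$ add up to at most
$\frac12\sum_i\delta_i$. Thus
\[
0\leq\mathcal A(\underline y)-\mathcal A(\underline x)
\leq\Big(2NL^2-\frac C2\Big)\sum_i\delta_i=-NL^2\sum_i\delta_i,
\]
and every $\delta_i$ vanishes. So $\underline x$ is a periodic orbit of $F$ in
$V$. The $f$-orbit of $x_0$ is then periodic and contained in $U$, hence in
$\Lambda$ by local maximality. By \eqref{eq:periodic},
$\mathcal A(\underline x)=S_{2Nn}\psi(x_0)\geq0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:bound}]
We show by induction on $q\geq1$ that an $\epsilon$-pseudo orbit
$(x_0,\dots,x_n)$ in $X$ meeting at most $q$ cells has action at least
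$-q(H+C\epsilon)$.

Let $j$ be the last index such that $x_j$ is in the cell of $x_0$. If $j\geq1$,
then $(x_0,\dots,x_{j-1},x_0)$ is a periodic $2\epsilon$-pseudo orbit, whose
action is at most $\mathcal A(x_0,\dots,x_j)+C\epsilon$. Lemma
\ref{lem:periodic} gives
\[
\mathcal A(x_0,\dots,x_j)\geq-C\epsilon,
\]
and this is also true if $j=0$. If $j=n$ we are done; this covers the case
$q=1$. Otherwise $\mathcal A(x_j,x_{j+1})\geq-H$, and $(x_{j+1},\dots,x_n)$
meets at most $q-1$ cells, so its action is at least $-(q-1)(H+C\epsilon)$.
Adding the three bounds completes the induction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
If $\Lip(\phi)=0$, take $u=0$. Otherwise let
$\psi:=(\phi-\bar\phi_\Lambda)/\Lip(\phi)$. Since
$\bar\phi_\Lambda\leq\max_\Lambda\phi$, the function $\psi$ is nonnegative at
some point of $\Lambda$, and we may take $D=\diam(U)$. If $p\in\Lambda$ and
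$f^k(p)=p$, then
\[
\bar\phi_\Lambda\leq\lim_{n\to+\infty}\frac1nS_n\phi(p)=\frac1kS_k\phi(p),
\]
which is \eqref{eq:periodic}. By Proposition \ref{prop:bound}, Proposition
\ref{prop:formula} applies with $B=Q(H+C\epsilon)$. Then
$C'=(Q+1)(C+H/\epsilon)$ and $L(C'+2N)=K_\Lambda$. The resulting function,
multiplied by $\Lip(\phi)$, is the required subaction on $\Omega\subseteq X$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:livsic}]
Apply Propositions \ref{prop:bound} and \ref{prop:formula} to
$\psi:=\phi/(1+\Lip(\phi))$ with $D:=\sup_U|\psi|$, and multiply the resulting
function by $1+\Lip(\phi)$.
\end{proof}

\end{document}
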